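\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=27mm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{step}{Step}
\numberwithin{equation}{section}
\def\n{\boldsymbol{n}}
\def\e{\boldsymbol{e}}
\def\bz{\boldsymbol{0}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\mA{\mathcal{A}}
\def\mR{\mathcal{R}}
\def\mO{\mathcal{O}}
\def\ep{\varepsilon}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Coprimeness-preserving discrete KdV type equations]{Classification of coprimeness-preserving discrete KdV type equations in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

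\begin{abstract}
We study the multi-dimensional discrete KdV type equation of Kamiya, Kanki, Mase and Tokihiro, allowing arbitrary positive exponents and arbitrary nonzero coefficients.
We give the prime factorization of every iterate, whether or not the singularities are confined.
The main theorem lists all the cases with the coprimeness property in characteristic zero.
There are three families. One of them strictly contains the known equations with even exponents, and the other two contain arbitrarily long singularity patterns.
Each equation in the list has a tau-function form whose iterates are irreducible, pairwise coprime Laurent polynomials.
Exact degrees and algebraic entropies are derived in the Appendix.
\end{abstract}

\maketitle

\section{Introduction}

Singularity confinement \cite{sc} asks whether a singular value met by a discrete system stops affecting the iterates after finitely many steps.
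Hietarinta and Viallet showed that a chaotic mapping can have this property \cite{hv}.
Integrability is therefore usually measured by the algebraic entropy \cite{entropy}, the exponential growth rate of the degrees of the iterates.

On a lattice, singularities can interact in infinitely many ways, and an algebraic formulation of confinement is convenient.
The coprimeness property \cite{coprime} requires that distant iterates share no factor other than monomials in the initial variables.
It is usually proved by passing to a tau-function form, establishing the Laurent property \cite{FZ} of that form, and showing that its iterates are irreducible.

Kanki, Mase and Tokihiro found a nonintegrable equation on $\Z^2$ with the coprimeness property \cite{KMT}.
Together with Kamiya they extended it to
\begin{equation}\label{eq:main}
x_{t+1,\n}+x_{t-1,\n}=\sum_{i=1}^d\left(\frac{a_i}{x_{t,\n+\e_i}^{k_i}}+\frac{b_i}{x_{t,\n-\e_i}^{l_i}}\right)\qquad(\n\in\Z^d),
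\end{equation}
where $\e_1,\dots,\e_d$ is the standard basis \cite{KKMT}.
Their main theorem concerns the recurrence for $f$ obtained by the substitution
\begin{equation}\label{eq:oldtau}
x_{t,\n}=\frac{f_{t,\n}f_{t-2,\n}}{\prod_{i=1}^d f_{t-1,\n+\e_i}^{k_i}f_{t-1,\n-\e_i}^{l_i}}.
\end{equation}
It states that the iterates $f_{t,\n}$ are irreducible, pairwise coprime Laurent polynomials, under three assumptions: the exponents are even, the coefficients are indeterminates over $\Z$, and
\begin{equation}\label{eq:oldcond}
\min_i\,(k_il_i-1)>\max_i\,\{k_i,l_i\}.
\end{equation}
For $d=1$ and even $k_1=l_1$, they also allow nonzero coefficients in any unique factorization domain (UFD).
Mase later extended their main theorem from horizontal initial data to all good domains, keeping the three assumptions \cite{domain}.
He also made Halburd's degree counting \cite{Halburd} rigorous for quad equations, which corresponds to $d=1$ here \cite{degrees}.

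Some other cases have been examined for $d=1$.
Hirota's discrete KdV equation \cite{Hirota} is the case $k_1=l_1=1$, $a_1=b_1$, and the failure of confinement for odd $k_1=l_1\ge3$ is noted in \cite{KMT}.
Nonautonomous and nonintegrable variants of the discrete KdV equation are studied in \cite{WMRG,UWGR}.
For mappings it is well known that special parameters can produce a late confinement \cite{late}, and we shall meet the same phenomenon.

In this paper we remove all three assumptions.
Theorem~\ref{thm:factor} factorizes every iterate of \eqref{eq:main}, for all positive exponents and all nonzero coefficients in a UFD.
Theorem~\ref{thm:class} gives a necessary and sufficient condition for the coprimeness property in characteristic zero.
It shows that neither \eqref{eq:oldcond} nor the evenness of the exponents is necessary, although an odd exponent greater than one always destroys the coprimeness.
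For even exponents we obtain the exact condition in every characteristic.

We borrow two devices from \cite{investigation} and \cite[Appendix B]{KKMT}: removing a minimal point of the domain, and following an initial variable on the edge of a light cone.
For mappings, factorizations with one new factor at each step appear in \cite{Viallet,extendedhv}.
The new ingredients are an exact reduction of the lattice problem to a system with $2d+1$ components, and an inequality for pole orders derived from volume preservation (Claim~\ref{cl:key}).

Section~\ref{sec:main} contains the theorems and their proofs, and Section~\ref{sec:concl} contains concluding remarks.
In Appendix~\ref{app:deg} we compute the degrees, and in Appendix~\ref{app:long} we construct long patterns with mixed exponents.

\section{Factorization and classification}\label{sec:main}

\subsection{Equation \eqref{eq:main} and its singularity pattern}

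Let $R$ be a UFD with field of fractions $\F$.
Let $a_i,b_i\in R\setminus\{0\}$ and $k_i,l_i\in\Z_{>0}$, and put $K=\max_i\{k_i,l_i\}$.
For $w\in W:=\{\pm\e_1,\dots,\pm\e_d\}$ we set
\[
(k_w,l_w,a_w,b_w)=\begin{cases}(k_i,l_i,a_i,b_i)&(w=\e_i),\\(l_i,k_i,b_i,a_i)&(w=-\e_i).\end{cases}
\]
The right hand side of \eqref{eq:main} is then $\sum_w a_wx_{t,\n+w}^{-k_w}$, and $l_w=k_{-w}$, $b_w=a_{-w}$.

Write $|\n|=\sum_i|n_i|$.
We work on the lattice $L=\{(t,\n)\mid t\equiv|\n| \bmod 2\}$, ordered by
\[
(t,\n)\le(t',\n')\iff|\n'-\n|\le t'-t.
\]
As in \cite{investigation,domain}, a nonempty set $H\subset L$ is a \emph{good domain} if it is upward closed and $\{h'\in H\mid h'\le h\}$ is finite for every $h\in H$.
Then $\tau(\n)=\min\{t\mid(t,\n)\in H\}$ exists, and $\tau(\n+w)=\tau(\n)\pm1$.
The initial variables are placed on $H_0=\{(\tau(\n),\n)\mid\n\in\Z^d\}$, and we put
\[
\mA_H=R[x_h^{\pm1}\mid h\in H_0].
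\]
Two iterates are \emph{coprime} if no prime element of $\mA_H$ occurs in both with a nonzero exponent.
The equation has the \emph{coprimeness property} on $H$ if there is a constant $M$ such that $x_{t,\n}$ and $x_{t',\n'}$ are coprime whenever $|t-t'|+|\n-\n'|>M$.

The singularity produced by $x_{0,\bz}=\ep$ will be described by the following \emph{local system}.
Let $\ep$, $y_{w,-1}$ and $r_{w,s}$ ($w\in W$, $s\ge0$) be indeterminates over $\F$, put $z_0=\ep$, and define
\begin{equation}\label{eq:local}
y_{w,s}=-y_{w,s-1}+\frac{b_w}{z_s^{l_w}}+r_{w,s},\qquad
z_{s+1}=-z_s+\sum_{w\in W}\frac{a_w}{y_{w,s}^{k_w}}\qquad(s\ge0).
\end{equation}
Here $z_s$ stands for $x_{2s,\bz}$, $y_{w,s}$ for $x_{2s+1,w}$, and $r_{w,s}$ for the influence of the rest of the lattice.
Each step is birational, so no $z_s$ or $y_{w,s}$ vanishes identically.
We denote by $\ord$ the order in $\ep$, and by $O(X)$ any element of order at least $\ord X$. Put
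\[
\alpha_s=\ord z_s,\qquad\beta_{w,s}=-\ord y_{w,s}\qquad(s\ge0).
\]
The \emph{singularity pattern} is the function $\kappa\colon L\to\Z$ given by
\[
\kappa(2s,\bz)=\alpha_s,\qquad\kappa(2s+1,w)=-\beta_{w,s}\qquad(s\ge0),
\]
and by $\kappa=0$ elsewhere. Summing the first equation of \eqref{eq:local} gives
\begin{equation}\label{eq:P}
y_{w,s}=b_wP_{l_w,s}+O(1),\qquad P_{l,s}:=\sum_{j=0}^s(-1)^{s-j}z_j^{-l}.
\end{equation}

\begin{proposition}\label{prop:pattern}
All $\alpha_s$ and $\beta_{w,s}$ are nonnegative, and $\alpha_0=1$, $\beta_{w,0}=l_w$.
Let $m\in\Z_{>0}\cup\{\infty\}$ be the least $s$ such that $\beta_{w,s}=0$ for some $w$.
Then $\alpha_s>0$ for $s\le m$. For $s>m$ we have $\alpha_s=0$ and $\beta_{w,s}=\beta_{w,m}$ for all $w$.
\end{proposition}
\begin{proof}
Since $y_{w,s}-r_{w,s}$ does not involve $r_{w,s}$, we have $\beta_{w,s}\ge0$.
The second equation of \eqref{eq:local} then gives $\alpha_s\ge0$ for all $s$, and $\alpha_s>0$ for $s\le m$.
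If $\beta_{w,s}=0$, then the constant term of $z_{s+1}$ depends on $r_{w,s}$, so $\alpha_{s+1}=0$.
It follows that $y_{w',s+1}=-y_{w',s}+O(1)$ for all $w'$, and we conclude by induction.
\end{proof}

We say that the pattern is \emph{confined with length $m$} if $m<\infty$ and $\beta_{w,m}=0$ for all $w$.
By Proposition~\ref{prop:pattern}, the pattern is confined exactly when $\kappa$ has finite support.

Let $\pi(k)$ be the largest power of the characteristic of $\F$ that divides $k$, with $\pi(k)=1$ in characteristic zero. Define
\begin{equation}\label{eq:mu}
\gamma_j=\sum_{i:\,k_il_i=j}\left(\frac{a_i}{b_i^{k_i}}+\frac{b_i}{a_i^{l_i}}\right),\qquad
\mu=\min\Bigl(\{j\mid\gamma_j\ne0\}\cup\{(k_w+\pi(k_w))\,l_w\mid w\in W\}\Bigr).
\end{equation}
Note that $\mu\ge\min_ik_il_i$.

\begin{proposition}\label{prop:even}
If $\mu\ge2$ and $l_w$ is even, then
\begin{equation}\label{eq:beta1}
\beta_{w,1}=\max\{0,\ l_w-\pi(l_w)(\mu-1)\}.
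\end{equation}
If all the exponents are even, then $m=1$ and $\alpha_1=1$, and the pattern is confined if and only if
\begin{equation}\label{eq:newcond}
\mu>\max_{w\in W}\frac{k_w}{\pi(k_w)}.
\end{equation}
\end{proposition}
\begin{proof}
The elements $\rho_w=r_{w,0}-y_{w,-1}$ are algebraically independent, and
\[
z_0+z_1=\sum_w\frac{a_w}{b_w^{k_w}}\,\ep^{k_wl_w}\left(1+\frac{\rho_w\ep^{l_w}}{b_w}\right)^{-k_w}.
\]
The part of the expansion free of the $\rho_w$ is $\sum_j\gamma_j\ep^j$.
Since $(1+X)^{-k}=1-(k/\pi(k))X^{\pi(k)}+\cdots$, the first term containing $\rho_w$ has order $(k_w+\pi(k_w))l_w$.
Hence $\ord(z_0+z_1)=\mu$, that is, $z_1=-\ep(1+\delta)$ with $\ord\delta=\mu-1$.
For $\mu\ge2$ and even $l$, the element $P_{l,1}=\ep^{-l}((1+\delta)^{-l}-1)$ has order $\pi(l)(\mu-1)-l$, which proves \eqref{eq:beta1}.

If all the exponents are even and $l_w$ is the smallest one, then $\mu\ge l_w^2>l_w$.
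Thus $\beta_{w,1}=0$ and $m=1$. The criterion now follows from \eqref{eq:beta1}.
\end{proof}

\subsection{Coprimeness, Laurent property and irreducibility}

The first theorem says that each lattice point contributes exactly one new prime, and that this prime follows the singularity pattern.

\begin{theorem}\label{thm:factor}
Let $H$ be a good domain. There are pairwise non-associate prime elements $p_g\in\mA_H$ $(g\in H\setminus H_0)$ such that
\[
x_h=\prod_{g\in H\setminus H_0}p_g^{\kappa(h-g)}\qquad(h\in H\setminus H_0).
\]
In particular, \eqref{eq:main} has the coprimeness property on $H$ if and only if the pattern is confined.
If its length is $m$, one can take $M=2m$.
\end{theorem}

The classification involves one auxiliary recurrence.

\begin{definition}\label{def:Lambda}
Let $\F$ have characteristic zero and let $K$ be even. For $\lambda\in\F$ consider
\begin{equation}\label{eq:uq}
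q_j=q_{j-1}+K+1+\frac{\lambda}{u_j^K},\qquad u_{j+1}=1+(1+u_j)\left(1+\frac1{q_j}\right),\qquad q_{-1}=-1,\quad u_0=1.
\end{equation}
For $r\ge0$, let $\Lambda_{K,r}$ be the set of $\lambda$ such that
\[
u_0,\dots,u_r\notin\{0,-1\},\qquad q_0,\dots,q_{r-1}\notin\{0,-1\},\qquad q_r=-\tfrac12.
\]
\end{definition}

For example, $\Lambda_{K,0}=\{-K-\frac12\}$.
Each $\Lambda_{K,r}$ is a finite set of algebraic numbers, and over $\mathbb{R}$ it is nonempty for all large $r$ (Appendix~\ref{app:long}).
We can now state the main theorem.

\begin{theorem}\label{thm:class}
Suppose that $R$ has characteristic zero, and let $H$ be a good domain.
Equation \eqref{eq:main} has the coprimeness property on $H$ if and only if one of the following holds.
\begin{itemize}
\item[(I)] All the exponents are even, $k_il_i+\min\{k_i,l_i\}>K$ for all $i$, and $\gamma_j=0$ for all $j\le K$. The length is $m=1$.
\item[(II)] All the exponents are $1$, and for some positive integer $m$
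\[
\sum_{i=1}^d\left(\frac{a_i}{b_i}+\frac{b_i}{a_i}\right)=1+\frac1m.
\]
The length is $m$.
\item[(III)] $K$ is even, each $(k_i,l_i)$ is one of $(1,K)$, $(K,1)$, $(K,K)$, and the sums
\[
A=\sum_{w:\,k_w=1}\frac{a_w}{b_w},\qquad B=\sum_{w:\,l_w=1}\frac{a_w}{b_w^K}
\]
satisfy $A\ne0$ and $KB/A\in\Lambda_{K,r}$ for some $r\ge0$. The length is $m=4r+3$.
\end{itemize}
In all three cases $\alpha_0=\dots=\alpha_m=1$. For $s<m$ we have $\beta_{w,s}=l_w$ if $s$ is even, and $\beta_{w,s}=1$ if $s$ is odd.
\end{theorem}

The proofs are given in \S\ref{subsec:factor} and \S\ref{subsec:class}.
We first derive the consequences for tau functions.
If the pattern is confined with length $m$, we substitute
\begin{equation}\label{eq:tau}
x_{t,\n}=\frac{\prod_{s=0}^mf_{t-2s,\n}^{\alpha_s}}{\prod_{s=0}^{m-1}\prod_{w\in W}f_{t-2s-1,\n-w}^{\beta_{w,s}}}
\end{equation}
into \eqref{eq:main}.
This gives a recurrence for $f$ with initial variables on
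\[
I_m=\{(t,\n)\in L\mid\tau(\n)-2m\le t\le\tau(\n)\}.
\]
Put $\mR_m=R[f_h^{\pm1}\mid h\in I_m]$.

\begin{theorem}\label{thm:tau}
Let $R$ be any UFD and let $H$ be a good domain.
\begin{enumerate}
\item If the pattern is confined with length $m$, then the iterates $f_h$ $(h\in H\setminus H_0)$ defined by \eqref{eq:tau} lie in $\mR_m$, are irreducible, and are pairwise coprime.
\item The recurrence defined by \eqref{eq:oldtau} has the Laurent property if and only if the pattern is confined with length $1$, and then it is the recurrence in (1).
For even exponents this happens exactly when \eqref{eq:newcond} holds.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) For $h\in H_0$, formula \eqref{eq:tau} expresses $x_h$ as $f_h$ times a Laurent monomial in the $f_g$ with $g\in I_m$, $g<h$.
Only finitely many points of $H_0$ lie below $h$, so this triangular change of variables is invertible. Thus
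\[
\mR_m=\mA_H[f_g^{\pm1}\mid g\in I_m\setminus H_0]
\]
is a Laurent polynomial ring over $\mA_H$, in which the $p_g$ remain non-associate primes.
Comparing \eqref{eq:tau} with Theorem~\ref{thm:factor}, we see by induction that $f_h$ is $p_h$ times a unit.

(2) The same change of variables applies to \eqref{eq:oldtau}.
Fix $g\in H\setminus H_0$, translate it to the origin, and let $\nu$ be the $p_g$-adic valuation.
Theorem~\ref{thm:factor} and \eqref{eq:oldtau} give $\nu(f_{0,\bz})=1$, $\nu(f_{2,\bz})=\alpha_1-1$, and $\nu(f_{t,\n})=0$ at all other points with $t\le2$. Hence
\[
\nu(f_{3,w})=l_w(\alpha_1-1)-\beta_{w,1}.
\]
If $\alpha_1>1$, then $\beta_{w,1}=l_w\alpha_1$ by \eqref{eq:P}, and this value is negative.
The Laurent property therefore forces $\alpha_1=1$ and $\beta_{w,1}=0$ for all $w$.
Conversely, $\beta_{w,1}=0$ forces $\alpha_1=1$, so \eqref{eq:tau} with $m=1$ is \eqref{eq:oldtau}.
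The last assertion is Proposition~\ref{prop:even}.
\end{proof}

\begin{remark}
If the coefficients are indeterminates over $\Z$ or positive real numbers, then $\mu=\min_ik_il_i$.
For even exponents, \eqref{eq:newcond} is then equivalent to \eqref{eq:oldcond}.
We thus recover the main theorem of \cite{KKMT} and its extension in \cite{domain}, together with their converse.
\end{remark}

\begin{example}
The following equations are outside the scope of those results.
\begin{enumerate}
\item Let $d=2$, $k_1=l_1=2$ and $k_2=l_2=4$, so that \eqref{eq:oldcond} fails.
In characteristic zero the coprimeness holds if and only if $a_1^3+b_1^3=0$. In characteristic two it always holds.
\item Let $d=3$, let all the exponents be $1$, and let $b_1=a_1$, $b_2=a_2$, $b_3=-a_3$. This is case (II) with $m=1$.
\item Let $d=1$ and $(k_1,l_1)=(1,K)$. Case (III) with $r=0$ reads $(2K+1)a_1^{K+1}+2Kb_1^2=0$. An instance is
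\[
x_{t+1,n}+x_{t-1,n}=-\frac{20}{x_{t,n+1}}+\frac{100}{x_{t,n-1}^2}.
\]
The leading terms of its singular iterates are as follows.
\[
\begin{array}{c|ccccccc}
t&0&1&2&3&4&5&6\\\hline
n=1&&100\ep^{-2}&&10\ep^{-1}&&100\ep^{-2}&\\
n=0&\ep&&-\ep&&-\ep&&\ep\\
n=-1&&-20\ep^{-1}&&40\ep^{-1}&&-20\ep^{-1}&
\end{array}
\]
\end{enumerate}
\end{example}

\subsection{Proof of Theorem \ref{thm:factor}}\label{subsec:factor}

Let $V(H)$ be the set of valuations of the fraction field of $\mA_H$ attached to the prime elements of $\mA_H$.
We call $g\in H_0$ a \emph{peak} if $g+(-1,w)\in H_0$ for all $w\in W$.

\setcounter{step}{0}
\begin{step}[removing a minimal point]
Let $g$ be minimal in $H$, so that $g+(1,w)\in H_0$ for all $w$.
Then $H'=H\setminus\{g\}$ is a good domain, and $H'_0$ is obtained from $H_0$ by replacing $g$ with $g'=g+(2,\bz)$.
Put $S=R[x_h^{\pm1}\mid h\in H_0\setminus\{g\}]$.
By \eqref{eq:main}, $x_g+x_{g'}$ is a nonzero element of $S$.
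Hence $x_g$ and $x_{g'}$ are non-associate primes of the UFD $S[x_g]=S[x_{g'}]$.
The rings $\mA_H$ and $\mA_{H'}$ are obtained by inverting one or the other, so
\begin{equation}\label{eq:mutation}
V(H)\sqcup\{\ord_{x_g}\}=V(H')\sqcup\{\ord_{x_{g'}}\}.
\end{equation}
The point $g'$ is a peak of $H'$.
Every $x_h$ becomes an initial variable after finitely many removals. In particular, all the iterates are well defined and nonzero.
\end{step}

\begin{step}[propagation along light rays]
Fix $g\in H_0$ and let $\nu$ be the order at $x_g=0$ or at $x_g=\infty$.
The residue field of $\nu$ is the field of rational functions in the other initial variables.
For $h\in H$ and $w\in W$, let $h^w$ be the first point of the ray $h+j(-1,w)$ $(j=0,1,\dots)$ that lies in $H_0$.
We call $x_h$ \emph{$w$-generic} if $h^w\ne g$, $\nu(x_h)=0$, and the residue of $x_h$ depends on $x_{h^w}$.
Every initial variable other than $x_g$ is $w$-generic.

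\begin{claim}\label{cl:ray}
If $h\in H\setminus H_0$ and $x_{h+(-1,w)}$ is $w$-generic, then either $\nu(x_h)<0$ or $x_h$ is $w$-generic.
\end{claim}
\begin{proof}
The function $\ell_w(t,\n)=t+w\cdot\n$ is nondecreasing with respect to $\le$, and $\ell_w(h^w)=\ell_w(h)$.
It takes smaller values at $h-(2,\bz)$ and at $h+(-1,w')$ for $w'\ne w$.
An iterate involves only initial variables below it, so
\[
x_h=a_wx_{h+(-1,w)}^{-k_w}+Q,
\]
where $Q$ does not involve $x_{h^w}$.
If $\nu(Q)<0$, then $\nu(x_h)<0$. Otherwise the residue of $x_h$ depends on $x_{h^w}$.
\end{proof}
\end{step}

\begin{step}[singular values of an initial variable]
\begin{claim}\label{cl:three}
Let $g\in H_0$ and $h\in H$.
\begin{itemize}
\item[(a)] At $x_g=\infty$, the order of $x_h$ is $-1$ if $h=g+(2s,\bz)$ with $s\ge0$, and $0$ otherwise.
\item[(b)] If $g$ is minimal and $h\ne g$, the order of $x_h$ at $x_g=0$ is $0$.
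\item[(c)] If $g$ is a peak, the order of $x_h$ at $x_g=0$ is $\kappa(h-g)$.
\end{itemize}
\end{claim}
\begin{proof}
Translate $g$ to the origin.
Call $w$ \emph{outward} at $\n$ if $|\n+w|=|\n|+1$.
Every $\n$ has an outward direction $w$, and $w$ is again outward at $\n+w$.
Call $x_{t,\n}$ \emph{generic} if it is $w$-generic for every outward $w$.
We use induction along $\le$.

For (a), we show that $x_{t,\n}$ is generic for $\n\ne\bz$ and has a simple pole for $\n=\bz$.
By the induction hypothesis, the right hand side of \eqref{eq:main} has no pole.
Thus the pole on the axis persists and no pole appears off the axis, where Claim~\ref{cl:ray} applies.

For (b), the points $(1,w)$ are initial, so $x_g$ never occurs in a denominator of \eqref{eq:main}.
No pole appears, and Claim~\ref{cl:ray} shows that every $x_h$ with $h\neq g$ is generic.

For (c), we first show that $x_{t,\n}$ is generic for $|\n|\ge2$ and that $\nu(x_{t,\n})\le0$ for $|\n|=1$.
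The second assertion follows from Claim~\ref{cl:ray} and the induction hypothesis.
If $|\n|\ge2$, every $\n+w$ is nonzero, so no term defining $x_{t,\n}$ has a pole. Claim~\ref{cl:ray} then gives the first assertion.

The remaining iterates $z_s=x_{2s,\bz}$ and $y_{w,s}=x_{2s+1,w}$ satisfy \eqref{eq:local} with
\[
r_{w,s}=\sum_{w'\ne-w}a_{w'}x_{2s,w+w'}^{-k_{w'}}.
\]
Let $\xi$ be the initial variable at $(2s,2w)^w$, where $\ell_w=2s+2$.
The function $\ell_w$ is smaller at every point $(-1,w')$, and at every point $(2s',w'+w'')\ne(2s,2w)$ with $s'\le s$.
Hence the residue of $r_{w,s}$ depends on $\xi$, while the $y_{w',-1}$ and the other $r_{w',s'}$ with $s'\le s$ do not involve $\xi$.
It follows that the residues of all the $y_{w,-1}$ and $r_{w,s}$ are algebraically independent over $\F$.
Every nonzero polynomial in these elements therefore has $\nu=0$.
Consequently they are algebraically independent together with $\ep=x_g$, and $\nu$ restricts to $\ord$ on the field they generate. This proves (c).
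\end{proof}
\end{step}

\begin{step}[construction of the primes]
Let $g\in H\setminus H_0$ and put $G=H\setminus\{h\mid h\le g-(2,\bz)\}$.
Then $g$ is a peak of $G$.
Let $\nu_g$ be the order at $x_g=0$ with respect to the initial variables of $G$.
By Claim~\ref{cl:three}(c), for $h\in G$ we have
\begin{equation}\label{eq:nug}
\nu_g(x_h)=\kappa(h-g).
\end{equation}

Choose a chain $H=H^0\supset H^1\supset\dots\supset H^n=G$ in which one minimal point is removed at a time.
The last point removed is $g-(2,\bz)$, so $\nu_g\in V(H^{n-1})$ by \eqref{eq:mutation}.
Suppose that $\nu_g\in V(H^{j+1})$.
By \eqref{eq:mutation}, either $\nu_g\in V(H^j)$, or $\nu_g$ is the order at $x_{g_0}=0$ for the minimal point $g_0$ removed from $H^j$.
The latter contradicts Claim~\ref{cl:three}(b), because $\nu_g(x_g)=1$.
Thus $\nu_g\in V(H^j)$ for all $j<n$.

In particular, $\nu_g$ is attached to a prime $p_g$ of $\mA_H$.
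Moreover, $\nu_g(x_h)=0$ at every removed point $h$, so \eqref{eq:nug} holds on all of $H$.
Since $g$ is the least point $h$ with $\nu_g(x_h)\ne0$, the primes $p_g$ are pairwise non-associate.
\end{step}

\begin{step}[absence of other primes]
Let $H'$ be obtained from $H$ by finitely many removals, and let $g\notin H_0$ be a peak of $H'$.
Then $H'$ is obtained from the domain $G$ of the previous step by removing points other than $g$ and $g+(-1,w)$.
The relations \eqref{eq:main} used in these removals do not involve $x_g$.
They therefore preserve the field generated by the initial variables other than $x_g$, and the order at $x_g=0$ with respect to $H'$ is again $\nu_g$.

Hence the valuation lost at any removal in \eqref{eq:mutation} is one of the $\nu_g$.
Any other $\nu\in V(H)$ belongs to every $V(H')$, so $\nu(x_h)=0$ for all $h$.
This proves the factorization up to units.
Since $\kappa(0,\bz)=1$, and $\kappa(h-g)\ne0$ only if $g\le h$, the units can be absorbed inductively into the $p_h$.

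If the pattern is not confined, each $p_g$ occurs in infinitely many iterates.
If it is confined with length $m$, any two points in the support of $\kappa$ are at distance at most $2m$.
This completes the proof of Theorem~\ref{thm:factor}. \qed
\end{step}

\subsection{Proof of Theorem \ref{thm:class}}\label{subsec:class}

By Theorem~\ref{thm:factor}, we have to decide when the pattern is confined.
For even exponents, Proposition~\ref{prop:even} gives the condition $\mu>K$, which is (I).
An odd exponent allows the pattern to be arbitrarily long, so we need a constraint that holds at every time.

\setcounter{step}{0}
\begin{step}[an inequality for the pole orders]
\begin{claim}\label{cl:key}
If the pattern is confined with length $m$, then
\[
(k_w+1)\beta_{w,s}>\beta_{w',s}\qquad(w,w'\in W,\ 0\le s<m).
\]
\end{claim}
\begin{proof}
Write $y_j=(y_{w,j})_w$, $r_j=(r_{w,j})_w$ and $\boldsymbol r=(r_0,\dots,r_m)$, and put $X=(z_0,y_{-1})$, $X'=(z_m,y_m)$.
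Let $\mO$ be the ring of elements of $\F(X,\boldsymbol r)$ of nonnegative order.
Call an $\F$-derivation of this field \emph{regular} if it preserves $\mO$.
Since $\mO$ is a localization of $\F[X,\boldsymbol r]$, a derivation is regular if and only if it sends the components of $(X,\boldsymbol r)$ into $\mO$.

For fixed $\boldsymbol r$, each of the maps $(z_j,y_{j-1})\mapsto(z_j,y_j)\mapsto(z_{j+1},y_j)$ is birational with Jacobian $\pm1$.
By confinement, the components of $X'$ lie in $\mO$.
The Jacobian matrix of $(X',\boldsymbol r)$ with respect to $(X,\boldsymbol r)$ thus has entries in $\mO$ and determinant $\pm1$.
Hence a derivation is also regular if and only if it sends the components of $(X',\boldsymbol r)$ into $\mO$.

Let $D_w$ be $\partial/\partial y_{w,s}$ in the coordinates $(z_s,y_s,\boldsymbol r)$.
Compare it with the regular derivation $\partial/\partial r_{w,s}$ in the coordinates $(X,\boldsymbol r)$.
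The two agree on $z_s$, $y_s$ and $r_{s+1},\dots,r_m$, and therefore on $X'$, which is a function of these.
Since $D_w\boldsymbol r=0$, the derivation $D_w$ is regular.

Let $D'_w$ be $\partial/\partial y_{w,s}$ in the coordinates $(z_{s+1},y_s,\boldsymbol r)$.
Compare it with the regular derivation $\partial/\partial r_{w,s+1}$ in the coordinates $(X',\boldsymbol r)$.
Solving \eqref{eq:local} backwards, we see that the two agree on $z_{s+1}$, $y_s$ and $r_0,\dots,r_s$, and therefore on $X$.
Hence $D'_w$ is regular too.

The difference $D'_w-D_w$ annihilates $y_s$ and sends $z_s$ to $-k_wa_wy_{w,s}^{-k_w-1}$.
Consider the $2d+1$ regular derivations
\[
D'_w-D_w,\qquad\partial/\partial\ep,\qquad D_{w''}\quad(w''\ne w'),
\]
where $\partial/\partial\ep$ is taken in the coordinates $(X,\boldsymbol r)$. All of them annihilate $\boldsymbol r$.
The determinant of their values on $(z_s,y_s)$ is
\[
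\pm k_wa_w\,y_{w,s}^{-k_w-1}\,\frac{\partial y_{w',s}}{\partial\ep}.
\]
Up to sign it equals the determinant of their values on $X$, so it lies in $\mO$.
Since the characteristic is zero and $\beta_{w',s}>0$, its order is exactly $(k_w+1)\beta_{w,s}-\beta_{w',s}-1$. The claim follows.
\end{proof}
\end{step}

\begin{step}[restriction of the exponents]
Suppose that the pattern is confined and that some exponent is odd.
Let $s_0$ be the least $s<m$ such that $k_w\beta_{w,s}=1$ for some $w$, and put $s_0=m$ if there is no such $s$.
For $s<s_0$ we have $z_{s+1}=-z_s+O(\ep^2)$. Hence, for odd $l$,
\[
P_{l,s_0}=(-1)^{s_0}(s_0+1)\ep^{-l}+O(\ep^{1-l}).
\]
Thus $\beta_{w',s_0}=l_{w'}$ whenever $l_{w'}$ is odd, and in particular $s_0<m$.
Claim~\ref{cl:key} at $s=s_0$ gives $\beta_{w',s_0}<2$ for all $w'$, so every odd exponent equals $1$.
If $l_w=1$, the same claim at $s=0$ gives $k_w+1>K$, that is, $k_w=K$.

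Suppose that $K>1$. Then $K$ is even and $k_wl_w\ge2$ for all $w$, so $m>s_0\ge1$.
Let $l$ be the smallest even exponent. Each product $k_wl_w$ either equals $K$ or is at least $l^2$.
If $l<K$, then $\mu>l$, and \eqref{eq:beta1} gives $m=1$, a contradiction.
The exponents are therefore as in (II) or (III).
\end{step}

\begin{step}[all exponents equal to one]\label{step:one}
Put $\sigma=\sum_wa_w/b_w$, $P_s=P_{1,s}$, $U_s=z_sP_s$ and $V_s=z_{s+1}P_s$.
By \eqref{eq:P}, $\beta_{w,s}=:\beta_s$ is independent of $w$, so confinement means $m<\infty$.
We have $U_0=1$ and, for $s<m$,
\[
V_s=\sigma-U_s+O(1/P_s),\qquad U_{s+1}=1-V_s.
\]
Therefore
\[
U_s=1-s(\sigma-1)+O(\ep)\quad(s\le m),\qquad V_s=(s+1)(\sigma-1)+O(\ep)\quad(s<m).
\]
If $m<\infty$, then $U_m=O(\ep)$, so $\sigma=1+1/m$.

Conversely, let $\sigma=1+1/m'$ with $m'\in\Z_{>0}$, so that $m\in\{m',\infty\}$.
For $s<m'$ both $U_s$ and $V_s$ have order zero, whence $\alpha_{s+1}=\beta_s=\alpha_s=1$.
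Now $U_{m'}=O(\ep)$ shows that $P_{m'}$ has no pole, and $m=m'$. This gives (II).

We record the unconfined patterns for Appendix~\ref{app:deg}.
If $\sigma\ne1$, the same argument gives $\alpha_s=\beta_s=1$ for all $s$.
If $\sigma=1$, then $\ord U_s=0$, $\ord V_0=1$ and $V_s=V_{s-1}+O(1/P_s)$. Induction gives $\alpha_s=\beta_s=s+1$.
\end{step}

\begin{step}[mixed exponents]
Let the exponents be as in (III), with at least one equal to $1$.
Put $Y_s=P_{1,s}$ and $P_s=P_{K,s}$, with $P_{-1}=0$.
Then $m$ is the first $s$ at which $Y_s$ or $P_s$ has no pole, and the pattern is confined when both poles disappear at that time.
For $s<m$,
\begin{equation}\label{eq:mixed}
z_{s+1}+z_s=\frac A{P_s}+\frac B{Y_s^K}+O(P_s^{-2})+O(Y_s^{-K-1}).
\end{equation}
If $A=0$, then $z_s=(-1)^s\ep+O(\ep^2)$ for all $s\le m$, and $Y_s$ never loses its pole.
We may thus assume that $A\ne0$, and we put $\lambda=KB/A$.

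We say that \eqref{eq:uq} \emph{stops} at the first index $J$ for which $u_J\in\{0,-1\}$ or $q_J=0$.
We claim that, if it has not stopped before $j$, then $2j\le m$ and $z=z_{2j}$ satisfies
\begin{equation}\label{eq:evenstep}
zY_{2j}=u_j+O(\ep),\qquad zP_{2j-1}=A(q_{j-1}+1)+O(\ep).
\end{equation}
This is clear for $j=0$. Assume it for $j$.
Then $P_{2j}=z^{-K}-P_{2j-1}=z^{-K}(1+O(\ep))$ has a pole.
If $u_j\ne0$, then $Y_{2j}$ also has a pole, so $2j<m$, and \eqref{eq:mixed} gives
\[
z_{2j+1}=-z+\bigl(A+Bu_j^{-K}+O(\ep)\bigr)z^K.
\]
Using $P_{2j+1}=P_{2j-1}+z_{2j+1}^{-K}-z^{-K}$ and $Y_{2j+1}=z_{2j+1}^{-1}-Y_{2j}$, we obtain
\begin{equation}\label{eq:oddstep}
zP_{2j+1}=Aq_j+O(\ep),\qquad zY_{2j+1}=-(1+u_j)+O(\ep).
\end{equation}
If moreover $q_j\ne0$ and $u_j\ne-1$, then $2j+1<m$, and \eqref{eq:mixed} gives
\begin{equation}\label{eq:ratio}
z_{2j+2}=z\left(1+q_j^{-1}+O(\ep)\right).
\end{equation}
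Since $z_{2j+2}Y_{2j+2}=1-z_{2j+2}Y_{2j+1}$, equations \eqref{eq:oddstep} and \eqref{eq:ratio} yield \eqref{eq:evenstep} for $j+1$.

If \eqref{eq:uq} never stops, then $m=\infty$.
Suppose that it stops at $J$.
No $q_j$ with $0\le j<J$ equals $-1$, since otherwise $(q_j,u_{j+1})=(q_{-1},u_0)$ and the sequence would repeat without stopping.
Hence $\alpha_{2J}=1$ by \eqref{eq:ratio}.
If $u_J=0$, then $Y_{2J}$ has no pole while $P_{2J}$ has one, and the pattern is not confined.
Otherwise \eqref{eq:oddstep} shows that $m=2J+1$, and that the pattern is confined if and only if
\begin{equation}\label{eq:end}
(u_J,q_J)=(-1,0).
\end{equation}
The expansions above then give the values of $\alpha_s$ and $\beta_{w,s}$ stated in the theorem.
\end{step}

\begin{step}[reflection symmetry]
It remains to identify \eqref{eq:end} with the condition of Definition~\ref{def:Lambda}.
Write the second equation of \eqref{eq:uq} as
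\[
(u_{j+1}-1)q_j=(u_j+1)(q_j+1).
\]
Since $K$ is even, both equations are invariant under the reflection
\[
u_j\mapsto-u_{J-j},\qquad q_j\mapsto-1-q_{J-1-j}.
\]
Suppose that the recurrence stops with \eqref{eq:end}.
The reflected sequence has the same initial values, so it coincides with the original one.
If $J$ were even, we would have $u_{J/2}=0$, which is impossible.
Hence $J=2r+1$ and $q_r=-\frac12$.
The other conditions for $\lambda\in\Lambda_{K,r}$ hold by the previous step.

Conversely, let $\lambda\in\Lambda_{K,r}$ and put $J=2r+1$.
Then $u_{r+1}=-u_r$, and the sequence continues as its own reflection.
For $0\le j\le r$ we have $q_j\ne-1$ and $u_j\ne0$.
For $1\le j\le r$ we also have $u_j\ne1$, because $u_{j-1}\ne-1$ and $q_{j-1}\ne-1$.
The reflected half therefore does not stop before $J$, and it ends with \eqref{eq:end}.
The length is $2J+1=4r+3$. This completes the proof of Theorem~\ref{thm:class}. \qed
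\end{step}

\section{Conclusion}\label{sec:concl}

We have factorized the iterates of \eqref{eq:main} for all positive exponents and all nonzero coefficients, and we have listed the coprimeness-preserving cases in characteristic zero.
The irreducibility of the new factor at each lattice point does not depend on confinement.
Confinement decides whether that factor occurs in only finitely many iterates, and it can be read off from the local system \eqref{eq:local}.

Two questions are not settled here.
In positive characteristic we have an explicit criterion only for even exponents, since the treatment of odd exponents uses the fact that positive integers are nonzero in $\F$.
Also, the light ray argument needs infinitely many independent initial variables, so it does not prove irreducibility for reductions of \eqref{eq:main} to mappings.

\appendix

\section{Degrees and algebraic entropy of Equation \eqref{eq:main}}\label{app:deg}

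Let $H=\{(t,\n)\in L\mid t\ge-2\}$, the domain used in \cite{KKMT}.
We count zeros and poles as in \cite{Halburd,degrees}, with Theorem~\ref{thm:factor} justifying the count in every dimension. Put
\[
\alpha(T)=\sum_{s\ge0}\alpha_sT^{2s},\qquad\chi(T,Z)=\sum_{(t,\n)\in L}\kappa(t,\n)T^tZ^{\n},\qquad\chi(T)=\chi(T,(1,\dots,1)).
\]

\begin{theorem}\label{thm:deg}
Let $g=(t_0,\n_0)\in H_0$. Put $t_1=-1$ if $t_0=-1$, and $t_1=0$ if $t_0=-2$. Then
\[
\sum_{(t,\n)\in L,\ t\ge-1}\bigl(\deg_{x_g}x_{t,\n}\bigr)T^tZ^{\n}=\frac{T^{t_1}Z^{\n_0}\,\alpha(T)}{(1-T^2)\,\chi(T,Z)}.
\]
\end{theorem}
\begin{proof}
Regard the iterates as rational functions of $x_g$ over the field generated by the other initial variables.
For $h\in H\setminus H_0$, let $\delta_h$ be the number of nonzero roots of $p_h$, counted with multiplicity.
By Gauss's lemma, different $p_h$ have no such root in common.
Put $\delta_g=1$ if $t_0=-1$, and $\delta_h=0$ at all the remaining points of $L$.

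The point $g$ is a peak if $t_0=-1$, and it is minimal if $t_0=-2$.
Thus Claim~\ref{cl:three} gives the orders of the iterates at $x_g=0$ and $x_g=\infty$.
Let $h=(t,\n)$ with $t\ge-1$.
The numbers of zeros and of poles of $x_h$ both equal its degree, so
\[
\sum_{h'}\kappa(h-h')\delta_{h'}=\begin{cases}1&(\n=\n_0),\\0&(\n\ne\n_0),\end{cases}
\qquad\deg_{x_g}x_h=\sum_{s\ge0}\alpha_s\delta_{t-2s,\n}.
\]
Passing to generating functions proves the formula.
\end{proof}

Let $\mathcal E=\limsup_{t\to\infty}t^{-1}\log\deg x_{t,\n}$, where $\deg$ is the total degree, which depends only on $t$.
Put $N=\sum_i(k_i+l_i)$.

\begin{corollary}
\begin{enumerate}
\item If all the exponents are even, then $e^{\mathcal E}$ is the largest real root of
\[
X^4-NX^3+(N-N')X-1,\qquad N'=\sum_{w\in W}\max\{0,\ l_w-\pi(l_w)(\mu-1)\}.
\]
In the confined case $N'=0$, this root is $(N+\sqrt{N^2-4})/2$.
\item In cases (II) and (III), $e^{\mathcal E}$ is the largest real root of
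\[
\sum_{s=0}^mX^{2s}-N\sum_{\substack{0\le s<m\\s\text{ even}}}X^{2s+1}-2d\sum_{\substack{0\le s<m\\s\text{ odd}}}X^{2s+1}.
\]
\item In characteristic zero, $\mathcal E=0$ if and only if $d=1$, $k_1=l_1=1$ and $a_1=b_1$, which is the discrete KdV equation.
\end{enumerate}
\end{corollary}
\begin{proof}
Put $D_t=\sum_{g\in H_0}\deg_{x_g}x_{t,\n}$.
The total degree lies between the largest summand and $D_t$, and only $O(t^d)$ summands are nonzero.
Hence $D_t$ has the same exponential growth rate as the total degree.
Translation invariance and Theorem~\ref{thm:deg} give
\[
\sum_{t\ge-1}D_tT^{t+1}=\frac{\alpha(T)}{(1-T)\chi(T)}.
\]
In the cases computed below this series is rational, and $\alpha$ has no zero or pole in $(0,1)$.
By Pringsheim's theorem, $e^{-\mathcal E}$ is then the least zero of $\chi$ in $(0,1)$, or $1$ if there is none.

In (1), Propositions~\ref{prop:pattern} and \ref{prop:even} give $\chi(T)=1+T^2-NT-N'T^3/(1-T^2)$, and the assertion follows by putting $X=1/T$.
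In (2), $\chi$ is the displayed polynomial, which is palindromic.
It satisfies $\chi(1)\le m+1-2dm$, so $\chi(1)<0$ unless $d=m=1$. In that case $\chi=(1-T)^2$.

For (3), the identity in the proof of Claim~\ref{cl:ray} shows that $x_{t,\n}$ has degree $k_w^{t+1}$ in $x_{-1,\n+(t+1)w}$.
Thus $\mathcal E\ge\log K$, and we may assume that $K=1$.
If the pattern is not confined, Step~\ref{step:one} of \S\ref{subsec:class} gives $\chi(T)=(1-2dT)\alpha(T)$, so $\mathcal E=\log2d$.
If it is confined, (2) shows that $\mathcal E=0$ exactly when $d=m=1$. This means $a_1/b_1+b_1/a_1=2$, that is, $a_1=b_1$.
\end{proof}

\section{Long patterns in case (III)}\label{app:long}

\begin{proposition}
Let $K$ be even. Each $\Lambda_{K,r}$ is a finite set of algebraic numbers.
For $\F=\mathbb R$, it contains a negative number for every sufficiently large $r$.
\end{proposition}
\begin{proof}
Put $\eta=-\lambda$ and $Q_j=-q_j$. Then $u_0=1$, $Q_0=\eta-K$ and
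\[
Q_j=Q_{j-1}-(K+1)+\eta u_j^{-K},\qquad u_{j+1}=1+(1+u_j)(1-1/Q_j).
\]
Let $\eta>4$ be real, and put $\zeta_j=\prod_{i=0}^{j-1}(1-1/Q_i)$.
As long as $Q_0,\dots,Q_{j-1}>1$, induction gives $u_j\ge1$ and $u_j\ge(2j+1)\zeta_j$.
Put $j_0=\lfloor\eta/(2K+2)\rfloor$.
For $0\le j<j_0$ we have $Q_j>\eta-(j+1)(K+1)\ge\eta/2$, so $\zeta_{j_0}\ge1-2j_0/\eta\ge\frac12$.
In particular $Q_r\to\infty$ as $\eta\to\infty$.
Thus $q_r$ is a nonconstant element of $\mathbb Q(\lambda)$, which proves the first assertion.

We claim that there is $\eta_0>4$ such that, for all $\eta\ge\eta_0$,
\begin{equation}\label{eq:drop}
j\ge j_0\ \text{ and }\ Q_0,\dots,Q_{j-1}\ge2\quad\Longrightarrow\quad Q_j\le Q_{j-1}-\tfrac52.
\end{equation}
By induction on $j$, we may assume that $Q_i\ge2+\frac52(j-1-i)$ for $j_0\le i<j$. Then
\[
\zeta_j\ge\frac12\prod_{i=0}^{j-1}\left(1-\frac1{2+5i/2}\right)\ge c\,j^{-2/5}
\]
with an absolute constant $c>0$.
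Hence $u_j\ge c\,j_0^{3/5}$ and $\eta u_j^{-K}\le\eta u_j^{-2}\le c^{-2}\eta\,j_0^{-6/5}$.
The last quantity is at most $\frac12$ when $\eta_0$ is large. Since $K+1\ge3$, this proves \eqref{eq:drop}.

By \eqref{eq:drop}, the sequence $Q_j$ for $\eta=\eta_0$ falls below $2$ at some index. Let $r$ exceed that index.
The set of $\eta\ge\eta_0$ with $Q_0,\dots,Q_{r-1}\ge2$ is closed, contains all large $\eta$, and does not contain $\eta_0$.
Let $[\eta_*,\infty)$ be its unbounded component.
At $\eta_*$ we have $Q_j=2$ for some $j<r$.
Then $j\ge j_0$, and $Q_{j+1}\le-\frac12$ by \eqref{eq:drop}, which forces $j=r-1$.
The function $Q_r$ is thus continuous on $[\eta_*,\infty)$, negative at $\eta_*$, and unbounded above.
It takes the value $\frac12$ at some $\eta$.
At this point $u_0,\dots,u_r\ge1$ and $Q_0,\dots,Q_{r-1}\ge2$, so $-\eta\in\Lambda_{K,r}$.
\end{proof}

Every such $\lambda$ is realized with $d=1$, $(k_1,l_1)=(1,K)$ and real coefficients, since then $\lambda=Kb_1^2/a_1^{K+1}$.

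\begin{thebibliography}{99}

\bibitem{entropy} M. P. Bellon and C.-M. Viallet, Algebraic entropy, \emph{Comm. Math. Phys.} 204 (1999), 425--437.

\bibitem{FZ} S. Fomin and A. Zelevinsky, The Laurent phenomenon, \emph{Adv. Appl. Math.} 28 (2002), 119--144.

\bibitem{sc} B. Grammaticos, A. Ramani and V. Papageorgiou, Do integrable mappings have the Painlev\'e property?, \emph{Phys. Rev. Lett.} 67 (1991), 1825--1828.

\bibitem{Halburd} R. G. Halburd, Elementary exact calculations of degree growth and entropy for discrete equations, \emph{Proc. R. Soc. A} 473 (2017), 20160831.

\bibitem{hv} J. Hietarinta and C. Viallet, Singularity confinement and chaos in discrete systems, \emph{Phys. Rev. Lett.} 81 (1998), 325--328.

\bibitem{late} J. Hietarinta and C. Viallet, Discrete Painlev\'e I and singularity confinement in projective space, \emph{Chaos Solitons Fractals} 11 (2000), 29--32.

\bibitem{Hirota} R. Hirota, Nonlinear partial difference equations. I, \emph{J. Phys. Soc. Japan} 43 (1977), 1424--1433.

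\bibitem{KKMT} R. Kamiya, M. Kanki, T. Mase and T. Tokihiro, Coprimeness-preserving discrete KdV type equation on an arbitrary dimensional lattice, \emph{J. Math. Phys.} 62 (2021), 102701; arXiv:2002.11937.

\bibitem{coprime} M. Kanki, J. Mada, T. Mase and T. Tokihiro, Irreducibility and co-primeness as an integrability criterion for discrete equations, \emph{J. Phys. A} 47 (2014), 465204.

\bibitem{extendedhv} M. Kanki, T. Mase and T. Tokihiro, Algebraic entropy of an extended Hietarinta-Viallet equation, \emph{J. Phys. A} 48 (2015), 355202.

\bibitem{KMT} M. Kanki, T. Mase and T. Tokihiro, Singularity confinement and chaos in two-dimensional discrete systems, \emph{J. Phys. A} 49 (2016), 23LT01.

\bibitem{investigation} T. Mase, Investigation into the role of the Laurent property in integrability, \emph{J. Math. Phys.} 57 (2016), 022703.

\bibitem{domain} T. Mase, A study on the domain independence of the Laurent property, the irreducibility and the coprimeness in lattice equations, \emph{Open Commun. Nonlinear Math. Phys.} 4 (2024), 79--113.

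\bibitem{degrees} T. Mase, Exact calculation of degrees for lattice equations: a singularity approach, arXiv:2402.16206.

\bibitem{UWGR} D. Um, R. Willox, B. Grammaticos and A. Ramani, On the singularity structure of the discrete KdV equation, \emph{J. Phys. A} 53 (2020), 114001.

\bibitem{Viallet} C.-M. Viallet, On the algebraic structure of rational discrete dynamical systems, arXiv:1501.06384.

\bibitem{WMRG} R. Willox, T. Mase, A. Ramani and B. Grammaticos, Full-deautonomisation of a lattice equation, arXiv:1603.00152.

\end{thebibliography}

\end{document}
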